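\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{axiom}[thm]{Axiom}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epf}{\mathsf{epf}}
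\newcommand{\wepf}{\mathsf{wepf}}
\newcommand{\rof}{\mathsf{r1f}}
\newcommand{\cl}{\mathsf{cl}}

\begin{document}

\title{An Elementary Proof of $p$-Colon-Capturing in Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhan Jiang showed that the extended plus ($\epf$) closure has the $p$-colon-capturing property in every complete local domain of mixed characteristic with $F$-finite residue field. We prove this theorem using only classical commutative algebra. The key step is an explicit operation on complete intersections, which yields a form of Andr\'e's flatness lemma without perfectoid spaces, tilting, almost purity or prisms. By the same method we show that the $\epf$, weak $\epf$ and rank $1$ closures coincide on these rings, and we recover Jiang's theorem that the weak $\epf$ closure is a Dietz closure satisfying the algebra axiom.
\end{abstract}

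\maketitle

\section{Introduction}\label{sn-intro}

Heitmann proposed the $\epf$ closure as a substitute for tight closure in mixed characteristic \cite{Hei01}. He established its colon-capturing property in dimension three \cite{Hei02}. After Andr\'e's solution of the direct summand conjecture \cite{And18a,And18b}, Heitmann and Ma obtained colon-capturing for all complete local domains with $F$-finite residue field \cite{HM21}. Jiang then proved a stronger statement, \emph{$p$-colon-capturing} \cite[Theorem 3.4]{Jia20}: if $x_1,\ldots,x_n$ is part of a system of parameters of such a ring $R$, then there is an $N_0$ with
\[
(x_1,\ldots,x_{n-1},p^N)R^+:_{R^+}x_n\subseteq\bigl((x_1,\ldots,x_{n-1},p^{N-N_0})R^+\bigr)^{\epf}\qquad\text{for all }N\geqslant N_0.
\]
He applied it to show that a variant of $\epf$, called $\wepf$, satisfies the axioms of Dietz \cite{Die10} and of R.G.\ \cite{RG18}, which imply the existence of big Cohen-Macaulay algebras.

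The routes to this theorem that we know of all pass through $p$-adic geometry. Jiang uses Andr\'e's flatness lemma, the perfectoid Abhyankar lemma, and results of \cite{HM21} on the $p$-adic completion of $R^+$. The theorem also follows quickly from Bhatt's theorem that this completion is Cohen-Macaulay \cite{Bha20}, whose proof requires prismatic cohomology and a $p$-adic Riemann-Hilbert functor. The lightest approach to statements of this kind is that of Andr\'e \cite{And20}, as presented by Ma \cite{Ma}, which takes only the flatness lemma as input. That lemma has been proved with the approximation lemma for perfectoid rings \cite{And18b,Bha18,GR,CS24}, or else with prismatic envelopes \cite[Theorem 7.14]{BS22}.

The aim of this paper is to prove $p$-colon-capturing (Theorem \ref{thm-pcc}) with none of these inputs. The new ingredient is Lemma \ref{lem-step}. Given a complete intersection with equations $f_i=0$, we adjoin $p$th roots of the variables, write $f_i=g_i^p-pr_i$, and replace the equation $f_i=0$ by the two equations
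\[
p^{1/p}Z_i=g_i,\qquad Z_i^p=r_i
\]
in one new variable $Z_i$. The result is again a complete intersection, so flatness over the base is automatic. Repeating this step proves the form of the flatness lemma that we need (Theorem \ref{thm-flat}). It exhibits $R^+$ as the quotient, by a minimal prime, of a ring on which the parameters form a regular sequence and whose nilpotent elements are divisible by every power of $p$. We then obtain $p$-colon-capturing by lifting a relation to this ring.

The closest precedent for Theorem \ref{thm-flat} is the ind-syntomic flatness lemma of \v{C}esnavi\v{c}ius and Scholze \cite[Theorem 2.3.4]{CS24}. It builds on Gabber and Ramero \cite[Theorem 16.9.17]{GR} and uses the root closure considered by Roberts \cite{Rob08}. Our contribution is the explicit presentation, which takes the place of the approximation argument. The way we pass to a minimal prime in Lemma \ref{lem-kernel} is borrowed from \cite{And20,Ma}, and goes back to Hochster and Huneke's proof of colon-capturing for tight closure.

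We also give an elementary proof of Jiang's application to closure axioms (Theorem \ref{thm-dietz}). For this we show that $\epf$, $\wepf$ and Heitmann's rank $1$ closure $\rof$ agree (Theorem \ref{thm-test}). This is an analogue of \cite[Theorem 3.1]{HH91}, and closely related comparisons were obtained from almost purity in \cite[Lemma 5.1.6]{CLMST} and \cite[Section 3]{HM25}. In particular $\epf$ is itself a Dietz closure. This was left open in \cite{Jia20}, although it can now also be deduced from \cite{Bha20}.

Section \ref{sn-prelim} fixes the definitions and states three standard facts. Section \ref{sn-flat} proves the flatness lemma, and Section \ref{sn-pcc} completes the proof of $p$-colon-capturing. Section \ref{sn-wepf} treats the closure axioms, and Section \ref{sn-ques} raises a question.

\section{Preliminaries}\label{sn-prelim}

Throughout, $(R,\mm,k)$ is a complete noetherian local domain of dimension $d$ and characteristic $0$. Its residue field $k$ has characteristic $p>0$ and is $F$-finite, that is, $[k:k^p]<\infty$. We write $R^+$ for an absolute integral closure of $R$. For $c\in R^+$ and $\eps\in\QQ^+$, the element $c^\eps\in R^+$ is defined up to a root of unity, and the choice never matters. For $R$-modules $W\subseteq M$ we put $M^+=R^+\otimes_RM$ and write $R^+W$ for the image of $W^+$ in $M^+$. We do not require the quotient by a regular sequence to be nonzero.

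\subsection{Closure operations in mixed characteristic}

\begin{defn}[\cite{Hei01,Jia20}]
Let $W\subseteq M$ be finitely generated $R$-modules and let $u\in M$.
\begin{enumerate}
\item $u\in W^{\epf}_M$ if there is a nonzero $c\in R$ such that $c^\eps\otimes u\in R^+W+p^NM^+$ for all $\eps\in\QQ^+$ and $N\geqslant1$.
\item $u\in W^{\wepf}_M$ if $u\in(W+p^NM)^{\epf}_M$ for all $N\geqslant1$.
\item $u\in W^{\rof}_M$ if, for each rank one valuation $\nu$ on $R^+$, each $\delta>0$ and each $N\geqslant1$, there is $z\in R^+$ with $\nu(z)<\delta$ and $z\otimes u\in R^+W+p^NM^+$.
\end{enumerate}
For an ideal $I\subseteq R$, we let $(IR^+)^{\epf}$ be the set of $u\in R^+$ for which there is a nonzero $c\in R$ with $c^\eps u\in(I,p^N)R^+$ for all $\eps$ and $N$.
\end{defn}

Since $\nu(c^\eps)=\eps\nu(c)$, the definitions give $W^{\epf}_M\subseteq W^{\wepf}_M\subseteq W^{\rof}_M$.

\subsection{Closure axioms}
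This subsection is needed only in Section \ref{sn-wepf}. All modules in it are finitely generated, and $\cl$ denotes an operation on submodules.

Let $\alpha:R\to M$ be injective, and let $\partial:P_1\to P_0$ be a finite free presentation of its cokernel. A lift $P_0\to M$ induces a map $\phi:P_1\to R$. One calls $\alpha$ \emph{$\cl$-phantom} if $\phi$ lies in the $\cl$-closure of $\im\partial^\vee$ in $P_1^\vee=\Hom_R(P_1,R)$.

\begin{axiom}\label{axioms}
The operation $\cl$ is a \emph{Dietz closure} \cite{Die10} if (1)--(7) hold for all $W\subseteq M$. Condition (8) is the \emph{algebra axiom} \cite{RG18}.
\begin{enumerate}
\item $W^{\cl}_M$ is a submodule of $M$ that contains $W$.
\item $(W^{\cl}_M)^{\cl}_M=W^{\cl}_M$.
\item $W\subseteq W'\subseteq M$ implies $W^{\cl}_M\subseteq (W')^{\cl}_M$.
\item $f(W^{\cl}_M)\subseteq f(W)^{\cl}_{M'}$ for each linear map $f:M\to M'$.
\item $W^{\cl}_M=W$ implies $0^{\cl}_{M/W}=0$.
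\item $\mm^{\cl}_R=\mm$ and $0^{\cl}_R=0$.
\item If $x_1,\ldots,x_n$ is part of a system of parameters, $I=(x_1,\ldots,x_{n-1})$, and $f:M\to R/I$ is a surjection with $f(v)=x_n+I$, then $(Rv)^{\cl}_M\cap\Ker f\subseteq(Iv)^{\cl}_M$.
\item If $\alpha:R\to M$ is $\cl$-phantom, then so is the map $R\to\Sym^2M$ with $1\mapsto\alpha(1)^2$.
\end{enumerate}
\end{axiom}

\subsection{Standard facts}
Besides Cohen's structure theorem and the basic theory of flat and integral extensions, we use the following.

\begin{fact}\label{fact-ci}
Call an algebra $C$ over a ring $T$ a \emph{finite complete intersection} if it is module-finite and has a presentation $C=T[Y_1,\ldots,Y_m]/(f_1,\ldots,f_m)$ with as many equations as variables. Such an algebra is flat over $T$. This is the case of relative dimension zero of the flatness of relative global complete intersections \cite[Tag 00SW]{Stacks}.
\end{fact}

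\begin{fact}[Weierstrass preparation {\cite[VII, \S3, nos.\ 7--8]{Bou}}]\label{fact-weier}
Let $V$ be a complete discrete valuation ring with uniformizer $p$, and let $f\in V[[X_1,\ldots,X_d]]$ be a nonunit not divisible by $p$. Then $V[[X_1,\ldots,X_d]]/(f)\cong A[Y]/(F)$, where $A=V[[t_1,\ldots,t_{d-1}]]$ and $F$ is monic of positive degree.
\end{fact}

\begin{fact}[Rees {\cite[Lemma 1.2.4]{BH}}]\label{fact-rees}
Let $\fq$ be an ideal of a ring $D$, and let $y_1,\ldots,y_i\in\fq$ be a regular sequence on an arbitrary $D$-module $B$. Then $\Hom_D(D/\fq,B/(y_1,\ldots,y_i)B)\cong\Ext^i_D(D/\fq,B)$.
\end{fact}

\section{The Flatness Lemma}\label{sn-flat}

In this section all rings are algebras over $\ZZ[\varpi]$, where $\varpi^p=p$.

\begin{defn}
A ring $T$ is \emph{pre-perfectoid} if $p$ is a nonzerodivisor on $T$ and
\begin{itemize}
\item[(P1)] every element of $T$ is congruent to a $p$th power modulo $pT$;
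\item[(P2)] if $a\in T$ and $a^p\in pT$, then $a\in\varpi T$.
\end{itemize}
\end{defn}

Conditions (P1) and (P2) say that $a\mapsto a^p$ is a ring isomorphism $T/\varpi T\to T/pT$. A normal domain always satisfies (P2). Direct limits of pre-perfectoid rings are pre-perfectoid. If $T\to T_1$ and $T\to T_2$ are maps of pre-perfectoid rings and the second is flat, then $T_1\otimes_TT_2$ is pre-perfectoid. Indeed, it is flat over $T_1$, and its $p$th power map is the tensor product of the isomorphisms for $T_1$ and $T_2$ over the one for $T$.

The goal of this section is the following form of Andr\'e's flatness lemma.

\begin{thm}\label{thm-flat}
Every pre-perfectoid ring $T$ has an integral, faithfully flat, pre-perfectoid extension $B$ such that every monic polynomial of positive degree over $B$ has a root in $B$.
\end{thm}

The proof consists of iterating one step.

\begin{lem}\label{lem-step}
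Let $C$ be a finite complete intersection over a pre-perfectoid ring $T$. Then $C$ is a $T$-subalgebra of a finite complete intersection $C'$ over $T$ such that
\begin{enumerate}
\item every element of $C$ is congruent modulo $pC'$ to the $p$th power of an element of $C'$;
\item if $a\in C$ and $a^p\in pC$, then $a\in\varpi C'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C=P/(f_1,\ldots,f_m)$ with $P=T[Y_1,\ldots,Y_m]$, and let $P'=T[Y_1^{1/p},\ldots,Y_m^{1/p}]$. Modulo $p$, the $p$th power of $\sum t_\alpha Y^{\alpha/p}$ is $\sum t_\alpha^pY^\alpha$. As $T$ is pre-perfectoid, the $p$th power map is therefore an isomorphism
\[
\Phi:P'/\varpi P'\xrightarrow{\ \sim\ }P/pP
\]
onto the subring $P/pP$ of $P'/pP'$. In particular, we can write $f_i=g_i^p-pr_i$ with $g_i,r_i\in P'$. Put
\[
C'=P'[Z_1,\ldots,Z_m]\big/\bigl(\varpi Z_i-g_i,\ Z_i^p-r_i\ :\ 1\leqslant i\leqslant m\bigr).
\]
In $C'$ we have $f_i=(\varpi Z_i)^p-pZ_i^p=0$, so there is a map $C\to C'$. The elements $Y_i^{1/p}$ of $C'$ are integral over $C$, and then so are the $Z_i$. Since $C'$ is presented over $T$ by $2m$ variables and $2m$ equations, it is a finite complete intersection.

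After inverting $p$ we can eliminate $Z_i=g_i/\varpi$, and $Z_i^p-r_i$ becomes $f_i/p$. So $C'[1/p]=P'\otimes_PC[1/p]$ is free of rank $p^m$ over $C[1/p]$. Since $C$ has no $p$-torsion by Fact \ref{fact-ci}, the map $C\to C'$ is injective.

Assertion (1) holds because $\Phi$ is surjective. For (2), lift $a$ to $P$. Then $\Phi(a)=a^p$ lies in the ideal of $P/pP$ generated by the elements $f_i=\Phi(g_i)$. Hence $a\in(\varpi,g_1,\ldots,g_m)P'$, and this ideal maps into $\varpi C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
Let $F\in T[Y]$ be monic of positive degree. Starting with $C=T[Y]/(F)$, apply Lemma \ref{lem-step} repeatedly, and let $T_F$ be the union of the chain $T\subseteq C\subseteq C'\subseteq C''\subseteq\cdots$. This is an integral extension of $T$. It is flat by Fact \ref{fact-ci}, hence faithfully flat by lying over. In particular $p$ is a nonzerodivisor on it, and (1) and (2) show that it is pre-perfectoid.

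Let $T^{(1)}$ be the tensor product over $T$ of all the $T_F$, that is, the direct limit of their finite tensor products. It is again integral, faithfully flat and pre-perfectoid, and it contains a root of every $F$. Repeat the construction to obtain $T\subseteq T^{(1)}\subseteq T^{(2)}\subseteq\cdots$, and let $B$ be the union.
\end{proof}

The next lemma is an elementary counterpart of the fact that perfectoid rings are reduced \cite[Section 2.1]{CS24}. Only the case $\fb=0$ is needed for $p$-colon-capturing.

\begin{lem}\label{lem-nil}
Let $T$ be pre-perfectoid, and let $\fb$ be an ideal that is generated by the $p$th powers of its elements. Then $\sqrt{\fb}\subseteq\fb+p^NT$ for all $N$. In particular, every nilpotent element of $T$ lies in $\bigcap_Np^NT$.
\end{lem}

\begin{proof}
We show by induction on $N\geqslant0$ that $a^p\in\fb+p^NT$ implies $a\in\fb+\varpi^NT$. It follows that the ideal $\bigcap_N(\fb+p^NT)$ contains $a$ whenever it contains $a^p$, so it is radical, as required.

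The case $N=0$ is trivial. Let $N\geqslant1$ and write $a^p=\sum s_jb_j^p+p^Ns$ with $b_j\in\fb$. Choose $t_j$ with $t_j^p\equiv s_j$ modulo $p$, and put $b=\sum t_jb_j\in\fb$. By the binomial theorem,
\[
(a-b)^p\equiv a^p-b^p\equiv p^Ns\pmod{p\fb}.
\]
By (P2) we have $a-b=\varpi a'$ for some $a'\in T$. Cancelling $p$ gives $(a')^p\in\fb+p^{N-1}T$. By induction $a'\in\fb+\varpi^{N-1}T$, so $a\in\fb+\varpi^NT$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-Colon-Capturing}\label{sn-pcc}

We now prove the main theorem.

\begin{thm}[Jiang {\cite[Theorem 3.4]{Jia20}}]\label{thm-pcc}
Let $R$ be a complete local domain of mixed characteristic $p$ with $F$-finite residue field, and let $x_1,\ldots,x_n$ be part of a system of parameters. There is a positive integer $N_0$ such that, for all $N\geqslant N_0$,
\[
(x_1,\ldots,x_{n-1},p^N)R^+:_{R^+}x_n\subseteq\bigl((x_1,\ldots,x_{n-1},p^{N-N_0})R^+\bigr)^{\epf}.
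\]
\end{thm}

We first construct a surjection $\pi:B\to R^+$. One lemma then controls its kernel, and another computes the colon ideal in $B$.

\begin{cons}\label{cons}
Extend the sequence to a system of parameters $x_1,\ldots,x_d$, and let $V\subseteq R$ be a coefficient ring. Let $D\subseteq R$ be the image of the map $V[[X_1,\ldots,X_d]]\to R$ with $X_i\mapsto x_i$. Then $R$ is module-finite over $D$, so $\dim D=d$ and $x_1,\ldots,x_d$ is a system of parameters of $D$. The kernel of the map is a prime of height one that does not contain $p$. It is therefore generated by one element, which is not divisible by $p$. Thus $D$ is Cohen-Macaulay, and by Fact \ref{fact-weier}
\[
D=A[Y]/(F),\qquad A=V[[t_1,\ldots,t_{d-1}]],\qquad F\text{ monic}.
\]

Choose $b_1,\ldots,b_l\in V$ lifting a $p$-basis of $k$. Adjoining roots formally, we form the tower of finite free extensions
\[
A_e=A\bigl[p^{1/p^e},\ t_1^{1/p^e},\ldots,t_{d-1}^{1/p^e},\ b_1^{1/p^e},\ldots,b_l^{1/p^e}\bigr],\qquad T=\bigcup_{e\geqslant0}A_e,
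\]
and we put $\varpi=p^{1/p}$. The $d$ elements $p^{1/p^e},t_i^{1/p^e}$ lie in every maximal ideal of $A_e$, and the quotient by them is the field $k^{1/p^e}$. Hence $A_e$ is a regular local ring whose maximal ideal $\mm_e$ is generated by these elements. So $T$ is a normal domain and satisfies (P2). Since $k$ is $F$-finite, the ring $A/pA$ is generated by its $p$th powers together with the $t_i$ and $b_j$. So $T/pT$ is generated as a ring by $p$th powers, which is (P1).

Let $B$ be the extension of $T$ given by Theorem \ref{thm-flat}. It is integral and faithfully flat over every $A_e$. Choosing a root of $F$ in $B$ makes it a $D$-algebra. Let $\fP$ be a prime of $B$ lying over the zero ideal of $A$. By incomparability, $\fP$ is a minimal prime and contracts to zero in $D$. Thus $B/\fP$ is an integral extension domain of $D$ over which every monic polynomial splits. That is, it is an absolute integral closure of $D$, as is $R^+$. We obtain a surjective map of $D$-algebras
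\[
\pi:B\longrightarrow R^+,\qquad\Ker\pi=\fP.
\]
We regard $R^+$ as a $T$-algebra through $\pi$.
\end{cons}

\begin{lem}\label{lem-kernel}
Given finitely many elements $h_j\in\fP$, there is a nonzero $c\in R$ with the following property. For every $\eps\in\QQ^+$ there is $g_\eps\in B$ such that $\pi(g_\eps)=c^\eps$ and $g_\eps h_j\in p^NB$ for all $j$ and $N$.
\end{lem}

\begin{proof}
Since $\fP$ is minimal, the $h_j$ are nilpotent in $B_{\fP}$. So there is $g\notin\fP$ such that every $gh_j$ is nilpotent. The element $\pi(g)\neq0$ is integral over $R$, so it has a nonzero multiple $c$ in $R$. Replacing $g$ by a multiple, we may assume that $\pi(g)=c$. For $\eps=a/b$ with $a,b$ positive integers, let $g_\eps\in B$ be a root of $X^b-g^a$. Then each $g_\eps h_j$ is nilpotent, and Lemma \ref{lem-nil} applies.
\end{proof}

\begin{lem}\label{lem-colon}
There is a positive integer $N_0$ such that, for all $N\geqslant N_0$,
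\[
(x_1,\ldots,x_{n-1},p^N)B:_Bx_n\subseteq(x_1,\ldots,x_{n-1},p^{N-N_0})B.
\]
\end{lem}

\begin{proof}
Put $I_i=(x_1,\ldots,x_i)D$, an ideal of height $i$. Suppose that $x_1,\ldots,x_i$ is regular on $B$, and let $\fq\subseteq D$ be an associated prime of $B/I_iB$. If $\fq$ had height greater than $i$, then so would $\fq\cap A$. The latter would then contain a regular sequence $y_1,\ldots,y_{i+1}$ of $A$, which is regular on $B$ by flatness. Fact \ref{fact-rees} would give the contradiction
\[
0\neq\Hom_D(D/\fq,B/I_iB)\cong\Hom_D(D/\fq,B/(y_1,\ldots,y_i)B)=0.
\]
So $\fq$ has height $i$. It is thus minimal over $I_i$, and it does not contain $x_{i+1}$ if $i<d$. By induction, $x_1,\ldots,x_n$ is regular on $B$, and every associated prime of $B/I_nB$ is minimal over $I_n$.

Choose $N_0\geqslant1$ with $p^{N_0}\in I_nD_{\fq}$ for each minimal prime $\fq$ of $I_n$ that contains $p$. Let $H$ be the $p$-power torsion submodule of $B/I_nB$. Then $p^{N_0}H$ vanishes at every associated prime of $H$, so $p^{N_0}H=0$.

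We finish with the computation used in \cite[Lemma 3.5]{Jia20}. Suppose that $x_nu\equiv p^Nw$ modulo $I_{n-1}B$. The class of $w$ lies in $H$, so $p^{N_0}w\equiv x_nw'$ modulo $I_{n-1}B$ for some $w'\in B$. Then $x_n(u-p^{N-N_0}w')\in I_{n-1}B$, and regularity gives $u-p^{N-N_0}w'\in I_{n-1}B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pcc}]
Take $N_0$ from Lemma \ref{lem-colon}, and let $N\geqslant N_0$. Suppose that $u\in R^+$ and $x_nu\in(x_1,\ldots,x_{n-1},p^N)R^+$. Lift $u$ to $\tilde u\in B$. There is $h\in\fP$ with
\[
x_n\tilde u-h\in(x_1,\ldots,x_{n-1},p^N)B.
\]
Apply Lemma \ref{lem-kernel} to $h$. For every $\eps$ we have $g_\eps h\in p^NB$, and so $x_ng_\eps\tilde u\in(x_1,\ldots,x_{n-1},p^N)B$. By Lemma \ref{lem-colon}, $g_\eps\tilde u\in(x_1,\ldots,x_{n-1},p^{N-N_0})B$. Applying $\pi$ gives
\[
c^\eps u\in(x_1,\ldots,x_{n-1},p^{N-N_0})R^+\qquad\text{for all }\eps\in\QQ^+.\qedhere
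\]
\end{proof}

\section{Weak \texorpdfstring{$\epf$}{epf} Closure}\label{sn-wepf}

In this section we recover Jiang's application of $p$-colon-capturing, still without perfectoid input.

\begin{thm}[Jiang {\cite[Theorems 4.4 and 4.8]{Jia20}}]\label{thm-dietz}
The $\wepf$ closure on $R$ satisfies conditions \textup{(1)--(8)} of Axiom \ref{axioms}.
\end{thm}

Theorem \ref{thm-pcc} leads most directly to condition (7) for $\rof$. We transfer it to $\wepf$ by the following comparison.

\begin{thm}\label{thm-test}
There is a nonzero $c\in R$ such that, for all finitely generated modules $W\subseteq M$ and all $u\in W^{\rof}_M$, we have $c^\eps\otimes u\in R^+W+p^NM^+$ for all $\eps$ and $N$. Consequently $W^{\epf}_M=W^{\wepf}_M=W^{\rof}_M$.
\end{thm}

The proof needs two lemmas. We keep the notation of Construction \ref{cons}, for any one system of parameters. Fix an extension $\nu_0$ to $R^+$ of the order valuation of the regular local ring $A$. It has rank one, it is nonnegative on $R^+$, and it is at least $p^{-e}$ on $\mm_eR^+$.

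\begin{lem}\label{lem-small}
Let $L$ be an $A_e$-module killed by a power of $p$, and let $w\in L$. If $w\otimes z=0$ in $L\otimes_{A_e}R^+$ for some $z\in R^+$ with $\nu_0(z)<p^{-e}$, then $w=0$.
\end{lem}

\begin{proof}
Lift $z$ to $\tilde z\in B$. In $L\otimes_{A_e}B$ we have $w\otimes\tilde z=\sum l_j\otimes h_j$ with $h_j\in\fP$. Lemma \ref{lem-kernel}, applied to the $h_j$, gives $w\otimes g_\eps\tilde z=0$ for all $\eps$. By flatness, $g_\eps\tilde z\in\Ann_{A_e}(w)B$. If $w\neq0$, then $c^\eps z\in\mm_eR^+$, so $\eps\nu_0(c)+\nu_0(z)\geqslant p^{-e}$. This fails for small $\eps$.
\end{proof}

The second lemma plays the role that almost purity has in earlier arguments.

\begin{lem}\label{lem-diag}
There are a nonzero $c\in R$ and automorphisms $\sigma_1,\ldots,\sigma_s$ of $R^+$ with the following property. For all $\eps$ and $N$, there are an integer $e$ and elements $\eta_1,\ldots,\eta_s$ of $E_e=R^+\otimes_{A_e}R^+$ such that
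\[
\sum_i\eta_i=c^\eps\otimes1\qquad\text{and}\qquad\eta_i\,(r\otimes1-1\otimes\sigma_ir)\in p^NE_e\quad\text{for all }i\text{ and all }r\in R.
\]
\end{lem}

\begin{proof}
Choose $\theta\in R$ generating $\Frac R$ over $\Frac A$, and a nonzero $a\in A$ with $aR\subseteq A[\theta]$. Let $G\in A[Y]$ be the minimal polynomial of $\theta$, and choose $A$-automorphisms $\sigma_i$ of $R^+$ with $G=\prod_{i=1}^s(Y-\sigma_i\theta)$. Put $c=aG'(\theta)\neq0$.

Let $E=R^+\otimes_TR^+=\varinjlim E_e$, and let $J_i\subseteq E$ be the ideal generated by all $r\otimes1-1\otimes\sigma_ir$ with $r\in R$. This expression is $A$-linear in $r$, so only finitely many $r$ need be considered, both here and in the statement. It is therefore enough to prove that
\begin{equation}\label{eq-diag}
c^\eps\otimes1\in\sum_i\,(p^NE:_EJ_i).
\end{equation}
Put $\xi_i=a\prod_{j\neq i}(\theta\otimes1-1\otimes\sigma_j\theta)$. Then $\sum_i\xi_i=aG'(\theta\otimes1)=c\otimes1$. Since $aR\subseteq A[\theta]$, every element of $aJ_i$ is a multiple of $\theta\otimes1-1\otimes\sigma_i\theta$. As $G(\theta\otimes1)=0$, we get $\xi_iJ_i=0$.

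The ring $R^+$ is pre-perfectoid, and hence so is $R^+\otimes_TB$. Let $\widetilde B$ be the extension of $R^+\otimes_TB$ given by Theorem \ref{thm-flat}. By base change, $E'=\widetilde B/\fP\widetilde B$ is faithfully flat over $E$. Every element of $B$ or $\widetilde B$ is a $p$th power, so each radical ideal of these rings is generated by the $p$th powers of its elements. Thus Lemma \ref{lem-nil} applies to $\fP\widetilde B$ and to any sum of radical ideals of $\widetilde B$.

The first case shows that the nilpotent elements of $E'$ lie in $p^NE'$. The ideal $\sqrt{\xi_iE'}\,J_i$ consists of nilpotent elements, so $\sqrt{\xi_iE'}\subseteq(p^NE':_{E'}J_i)$. The second case, applied to the preimages of the ideals $\sqrt{\xi_iE'}$, gives the first containment in
\[
c^\eps\otimes1\in\sqrt{\textstyle\sum_i\xi_iE'}\subseteq\sum_i\sqrt{\xi_iE'}+p^NE'\subseteq\sum_i\,(p^NE':_{E'}J_i).
\]
Since $J_i$ is finitely generated, flatness gives $(p^NE':_{E'}J_i)=(p^NE:_EJ_i)E'$. Now \eqref{eq-diag} follows by faithful flatness.
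\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-test}]
Take $c$ and the $\sigma_i$ from Lemma \ref{lem-diag}. Fix $\eps$ and $N$, and take the corresponding $e$ and $\eta_i$. Put $L=M^+/(R^+W+p^NM^+)$, and write $\bar m\in L$ for the class of $1\otimes m$. The $E_e$-module $L\otimes_{A_e}R^+$ is killed by $p^N$. So by Lemma \ref{lem-diag} the formula
\[
\lambda_i(z\otimes m)=\eta_i\cdot(\bar m\otimes\sigma_iz)\qquad(z\in R^+,\ m\in M)
\]
is $R$-balanced, and it defines an additive map $\lambda_i:M^+\to L\otimes_{A_e}R^+$. This map vanishes on $R^+W+p^NM^+$.

Let $u\in W^{\rof}_M$. Using the valuation $\nu_0\circ\sigma_i$, choose $z_i\in R^+$ with $\nu_0(\sigma_iz_i)<p^{-e}/s$ and $z_i\otimes u\in R^+W+p^NM^+$. Applying $\lambda_i$ gives $\eta_i\cdot(\bar u\otimes\sigma_iz_i)=0$. With $z=\prod_i\sigma_iz_i$ we obtain
\[
c^\eps\bar u\otimes z=\sum_i\eta_i\cdot(\bar u\otimes z)=0.
\]
Since $\nu_0(z)<p^{-e}$, Lemma \ref{lem-small} shows that $c^\eps\bar u=0$ in $L$.
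\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dietz}]
Write $\cl$ for the common closure in Theorem \ref{thm-test}, and let $c$ be as in that theorem. Then $u\in W^{\cl}_M$ if and only if $c^\eps\otimes u$ maps to zero in $(R^+/p^NR^+)\otimes_R(M/W)$ for all $\eps$ and $N$. Conditions (1), (3), (4) and (5) are immediate from this description.

(2) If $c^{\eps/2}\otimes u\in R^+W^{\cl}_M+p^NM^+$, then multiplying by $c^{\eps/2}$ gives $c^\eps\otimes u\in R^+W+p^NM^+$.

(6) The valuation $\nu_0$ is positive on each of a finite set of generators of $\mm$. So $c^\eps\notin\mm R^+$ for small $\eps$, and $1\notin\mm^{\cl}_R$. If $u\in0^{\cl}_R$, then $\nu_0(cu)\geqslant N$ for all $N$, so $u=0$.

(7) Let $u\in(Rv)^{\cl}_M\cap\Ker f$, and take $N_0$ from Theorem \ref{thm-pcc}. Fix a rank one valuation $\nu$, a number $\delta>0$ and an integer $N\geqslant1$. There are $z,a\in R^+$ with $\nu(z)<\delta/2$ and
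\[
z\otimes u-a\otimes v\in p^{N+N_0}M^+.
\]
Applying $1\otimes f$ gives $ax_n\in(I,p^{N+N_0})R^+$. By Theorem \ref{thm-pcc} there is $z'\in R^+$ with $\nu(z')<\delta/2$ and $z'a\in(I,p^N)R^+$. Hence $zz'\otimes u\in R^+(Iv)+p^NM^+$. This shows that $u\in(Iv)^{\rof}_M=(Iv)^{\cl}_M$.

(8) Let $\alpha:R\to M$ be injective, with $\partial$ and $\phi$ as in Section \ref{sn-prelim}. For $z\in R^+$, we have $z\otimes\phi\in R^+\im\partial^\vee+p^N(P_1^\vee)^+$ exactly when $z\phi:P_1\to R^+/p^NR^+$ factors through $\partial$. Since $M$ is the pushout of $\partial$ and $\phi$, the map $\alpha$ is $\cl$-phantom if and only if for all $\eps$ and $N$ there is an $R$-linear map
\begin{equation}\label{eq-phantom}
\lambda:M\to R^+/p^NR^+\qquad\text{with}\qquad\lambda(\alpha(1))=c^\eps.
\end{equation}
Given such a map for $\eps/2$, the map $mm'\mapsto\lambda(m)\lambda(m')$ on $\Sym^2M$ sends $\alpha(1)^2$ to $c^\eps$. The map $R\to\Sym^2M$ is injective, as one sees over $\Frac R$. So it is $\cl$-phantom whenever $\alpha$ is.
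\end{proof}

\begin{rmk}
In the proof of (7), the coefficient $a$ depends on $z$, and the multiplier that Theorem \ref{thm-pcc} supplies may depend on $a$. This is harmless for $\rof$, but for $\wepf$ one multiplier has to serve for all $\eps$. We did not find this dependence addressed in the proof of \cite[Theorem 4.4]{Jia20}, and it is our reason for proving Theorem \ref{thm-test}.
\end{rmk}

\begin{rmk}
A module-finite extension domain $S$ of $R$ embeds in $R^+$ over $R$. Multiplying this embedding by $c^\eps$ and reducing modulo $p^N$ gives a map as in \eqref{eq-phantom}. So $R\to S$ is $\epf$-phantom, which is \cite[Theorem 5.1]{Jia20}.
\end{rmk}

\section{Questions}\label{sn-ques}

By Bhatt's theorem \cite{Bha20}, the proof of Lemma \ref{lem-colon} applies to the $p$-adic completion of $R^+$ in place of $B$. So Theorem \ref{thm-pcc} remains true without the closure on the right-hand side. Our argument does not show this, because the multiplier $c$ enters when we pass from $B$ to $B/\fP$.

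\begin{ques}
Can Lemma \ref{lem-step} be used to give an elementary proof that $R^+/pR^+$ is Cohen-Macaulay over $R/pR$?
\end{ques}

\end{document}
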